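# Exact threshold of horseshoe chaos in a cantilever beam under delayed tendon control and seismic action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the peak ground acceleration at which horseshoe chaos becomes possible in the one-mode model of a cantilever beam with delayed tendon feedback. For weak damping and gains, and arbitrary fixed delays, the threshold is the minimum of an explicit function over all vibration amplitudes. Below it, no ground motion produces a horseshoe. Above it, a finite Fourier sum does. The heteroclinic Melnikov criterion tests only the largest amplitude, and it can predict an arbitrarily large margin when the true margin is zero. We also prove that the gains can raise the threshold without bound if and only if the feedback delay is below a critical value, about three quarters of the natural period.

## 1. Introduction

Active tendons protect a slender structure during an earthquake by pulling on it in response to its measured displacement and velocity. The measurements reach the actuator late, so the designer must know which gains and delays keep the response regular up to a given ground acceleration. Nana Nbendjo and Dorka [1] studied this question for a cantilever beam, which they reduced to a softening Duffing equation with delayed feedback and parametric excitation. From the Melnikov function of the heteroclinic orbit, computed for one enveloped Fourier record, they deduced a region of gains in which horseshoes should be suppressed.

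For beams, this method goes back to Holmes and Marsden [2]. Similar separatrix criteria for delayed Duffing oscillators were obtained by Sun et al. [3] and by Shang [4,5]. Without delay, Sivathanu, Hagwood and Simiu [6] bounded the Melnikov function by the peak of a bounded noise, and Colonius et al. [7] compared Melnikov estimates numerically with control sets. Davidow, Shayak and Rand [8] used Melnikov integrals along periodic orbits to locate limit cycles of an unforced delayed Duffing equation. Horseshoes near a resonance have been found in weakly nonlinear oscillators without delay by combining averaging with Melnikov's method [9–11]. We use the ideas of [6] and [8–11] below. To our knowledge, no condition both necessary and sufficient for the absence of horseshoes is available for the delayed system.

In this paper we give such a condition, in the weak-perturbation regime on which Melnikov's method rests. In the notation of Section 2, the least peak acceleration that can produce a horseshoe is, to leading order,

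$$
\Gamma_c=|\Gamma_{cr}|\min_{0\le A\le1}\big|\,2\xi R_A(0)+\gamma_1S_A(\tau_1)-\gamma_2R_A(\tau_2)\,\big|. \tag{1}
$$

Here $S_A$ and $R_A$ are explicit elliptic integrals and $A$ is the vibration amplitude. The separatrix is the single value $A=1$. The absence of chaos below (1) is proved for all measurable records and all bounded solutions of the delay equation.

Section 2 sets up the model and reduces its bounded motions to a planar system. Section 3 proves both sides of (1) and finds the largest useful delay. Section 4 concludes.

## 2. Mathematical formalism of the controlled beam under a ground motion of bounded peak

All our results concern the dimensionless first-mode equation of [1],

$$
\ddot\chi+2\xi\dot\chi+\Big(1+\frac{\Gamma(t)}{\Gamma_{cr}}\Big)\chi+\beta\chi^3=\gamma_1\chi(t-\tau_1)+\gamma_2\dot\chi(t-\tau_2),\qquad \beta<0 .
$$

Here $\xi$ is the damping ratio, $\Gamma$ the ground acceleration, $\Gamma_{cr}$ a structural constant, $\gamma_j$ the gains and $\tau_j\ge0$ the delays. Put $x=\sqrt{-\beta}\,\chi$, $2\xi=\varepsilon c$, $\gamma_j=\varepsilon g_j$ and $\Gamma/\Gamma_{cr}=\varepsilon p$. With $u=(x,y)$,

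$$
\dot x=y,\qquad \dot y=-x+x^3+\varepsilon\,[\ell(u_t)-p(t)x], \tag{2}
$$

$$
\ell(u_t)=-c\,y(t)+g_1x(t-\tau_1)+g_2\,y(t-\tau_2).
$$

The state $u_t$ is the history of $u$ on $[t-r,t]$, where $r=\max(\tau_1,\tau_2)$. The excitation $p$ is measurable with $|p|\le a$. The numbers $c,g_j,\tau_j,a$ are fixed and $\varepsilon>0$ is small. The letter $C$ denotes constants depending only on these numbers.

A *complete motion* is a solution with $u$ bounded on $\mathbb R$. For periodic $p$, a *horseshoe* is a compact set of states on which an iterate of the period map is topologically conjugate to the two-sided shift on two symbols. A horseshoe contains infinitely many periodic motions.

**Effective damping.** For $\varepsilon=0$ the energy $E=y^2/2+U(x)$ is conserved, where $U(x)=x^2/2-x^4/4$. The oscillation of amplitude $A$ is

$$
x_A(t)=A\operatorname{sn}(\lambda t,k),\qquad \lambda^2=1-\frac{A^2}{2},\qquad k^2=\frac{A^2}{2-A^2}.
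$$

Its period $T_A=4K(k)/\lambda$ increases from $2\pi$ to $\infty$, with positive derivative on $0<A<1$. The separatrix is $x_1=\tanh(t/\sqrt2)$. Define

$$
S_A(\tau)=\frac1{2A^2}\int_{-T_A/4}^{T_A/4}[x_A(t+\tau)-x_A(t-\tau)]\,\dot x_A(t)\,dt,\qquad R_A=\frac{dS_A}{d\tau}. \tag{3}
$$

The addition formula for $\operatorname{sn}$ and the substitution $z=\operatorname{sn}\lambda t$ give

$$
S_A(\tau)=\eta\int_{-1}^1\frac{\sqrt{(1-z^2)(1-k^2z^2)}}{1-k^2\eta^2z^2}\,dz,\qquad \eta=\operatorname{sn}(\lambda\tau,k). \tag{4}
$$

Thus $S$ and $R$ are continuous on $0\le A\le1$, $\tau\ge0$. With $\sigma=\tau/\sqrt2$, the end values are

$$
S_0=\frac\pi2\sin\tau,\qquad R_0=\frac\pi2\cos\tau,\qquad
S_1=\frac{\sinh2\sigma-2\sigma}{\sinh^2\sigma},\qquad R_1=2\sqrt2\,\frac{\sigma\cosh\sigma-\sinh\sigma}{\sinh^3\sigma}.
$$

Also by (4), $R_A(0)$ decreases from $\pi/2$ to $2\sqrt2/3$ as $A$ increases.

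Since $x_A$ is odd, the work of $\ell$ along $x_A$ from $-A$ to $A$ equals $-A^2d(A)$, where

$$
d(A)=cR_A(0)+g_1S_A(\tau_1)-g_2R_A(\tau_2). \tag{5}
$$

The excitation can supply at most $a\int_{-A}^A|x|\,dx=aA^2$ on the same path. This suggests the threshold

$$
a_c=\min_{0\le A\le1}|d(A)|. \tag{6}
$$

**Bounded motions.** We shall repeatedly pass to limits. If solutions with $|p_n|\le a$ are uniformly bounded on intervals that exhaust $\mathbb R$, a subsequence converges locally uniformly to a complete motion for some excitation bounded by $a$. This follows from the Arzelà–Ascoli theorem and weak-\* compactness in $L^\infty$.

**Lemma 1.** *For small $\varepsilon$, every complete motion satisfies $|x|\le1+C\varepsilon$ and $|u|\le10$.*

*Proof.* Let $m=\sup|x|>0$ and $n=\sup|y|$. Taylor's formula with step $1/(1+m)$ gives

$$
n\le2m(1+m)+\frac{m+m^3+C\varepsilon(m+n)}{1+m},
$$

so $n\le4m(1+m)$. After passing to a limit of translates and changing sign, we may assume that $x$ has the maximum $m$ at $t=0$. If $m^3-m>C\varepsilon m(1+m)$, then $\ddot x>0$ almost everywhere near $0$, which is impossible. Hence $m\le1+C\varepsilon$. ∎

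Let $F$ be a smooth, compactly supported vector field equal to $(y,x^3-x)$ for $|u|\le10$. Let $\Phi^t$ be its flow, and let $G_0(v)$ be the value of $\ell$ on the history $s\mapsto\Phi^sv$. The next lemma adapts the special solutions of Ryabov and Driver [12,13], with small gains in place of small delays.

**Lemma 2.** *For small $\varepsilon$ there is a continuous function $G(t,v)$, of class $C^1$ in $v$, with*

$$
|G-G_0|\le C\varepsilon|v|,\qquad |\partial_vG-\partial_vG_0|\le C\varepsilon(1+|v|), \tag{7}
$$

*such that a function $u:\mathbb R\to\{|u|\le10\}$ solves (2) if and only if it solves*

$$
\dot x=y,\qquad \dot y=-x+x^3+\varepsilon\,[G(t,u)-p(t)x]. \tag{8}
$$

*If $p$ is periodic, $G$ has the same period, and a horseshoe of (8) whose orbits stay in $|u|\le10$ gives a horseshoe of (2).*

*Proof.* Let $L$ be a Lipschitz constant of $F$. Let $B_\kappa$ be the space of continuous functions with finite norm $\sup_te^{-\kappa|t-t_0|}|u(t)|$, and consider

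$$
u(t)=v+\int_{t_0}^t\big[F(u)+\varepsilon\,(0,\ \ell(u_s)-px)\big]\,ds .
$$

The right side has Lipschitz constant at most $(L+C\varepsilon e^{\kappa r})/\kappa$. For small $\varepsilon$ this is at most $1/2$, both for $\kappa=4L$ and for $\kappa=8L$. So there is a unique solution $u(\cdot\,;t_0,v)\in B_{4L}$. In that norm it is at most $2|v|$, is Lipschitz in $v$, and differs from $\Phi^{t-t_0}v$ by at most $C\varepsilon|v|$.

The linearized equation likewise has a unique solution $W\in B_{4L}$ with $W(t_0)=I$, of norm at most $2$. Now $F''$ is bounded, and products of two elements of $B_{4L}$ lie in $B_{8L}$. The contraction estimate in $B_{8L}$ therefore shows that:

- the remainder $u(\cdot\,;t_0,v+h)-u(\cdot\,;t_0,v)-Wh$ is $O(|h|^2)$;
- $W$ is Lipschitz in $v$;
- $W-\partial_v\Phi^{t-t_0}v=O(\varepsilon(1+|v|))$.

Define $G(t_0,v)$ as the value of $\ell$ on the history at $t_0$ of $u(\cdot\,;t_0,v)$. Then (7) holds.

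As a set, $B_{4L}$ does not depend on $t_0$. Uniqueness therefore gives $u(\cdot\,;t_1,u(t_1;t_0,v))=u(\cdot\,;t_0,v)$. It follows that $G$ is continuous, and that these functions solve the Lipschitz planar equation $\dot u=F(u)+\varepsilon(0,G-px)$. They are all of its solutions, since one passes through every $(t_0,v)$. Bounded functions lie in $B_{4L}$, so the equivalence follows.

Uniqueness also gives the periodicity of $G$. Finally, the map from $v$ to the history of $u(\cdot\,;0,v)$ is continuous and injective, and it intertwines the two period maps. ∎

In particular $|G|\le C|u|$, and a nonzero complete motion never passes through $u=0$.

**Lemma 3.** *For small $\varepsilon$ there are complete motions $u_+$ and $u_-=-u_+$ with $|u_+-(1,0)|\le C_0\varepsilon$. Fix $C_1>C_0$. For small $\varepsilon$, $u_+$ is the only complete motion with $x\ge1-C_1\varepsilon$. Any solution that is bounded and satisfies this inequality on a half-line is asymptotic to $u_+$ along it.*

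*Proof.* The function $z=x-1$ satisfies $\ddot z-2z=3z^2+z^3+\varepsilon[\ell(u_t)-px]$. Inverting the left side by convolution with $-e^{-\sqrt2|t|}/(2\sqrt2)$ gives a contraction on a fixed small ball of bounded $C^1$ functions. Its fixed point is $O(\varepsilon)$ and defines $u_+$.

If a complete motion has $x\ge1-C_1\varepsilon$, Lemma 1 and the equation give $z,\ddot z=O(\varepsilon)$. Hence $\dot z=O(\varepsilon)$, so $z$ lies in the ball and $u=u_+$.

If the last assertion failed, we could pass to limits of translates of $u$ and $u_+$ along one sequence. This would give two distinct complete motions with $x\ge1-C_1\varepsilon$ for the same excitation. ∎

## 3. Effect of the tendon gains and delays on stability and on the onset of horseshoe chaos

### 3.1 On the stability below the threshold

Assume $a_c>0$, so that $d$ has one sign. Let $|p|\le a\le a_c-C_*\sqrt\varepsilon$, with $C_*$ chosen below. All constants are taken for the bound $a_c$. We follow an arbitrary nonzero complete motion, using (8).

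**Rotation.** Write $x=|u|\sin\vartheta$ and $y=|u|\cos\vartheta$. Then

$$
\dot\vartheta=\cos^2\vartheta+(1-x^2)\sin^2\vartheta+O(\varepsilon).
$$

Choose $C_1>C_0$ so large that $\dot\vartheta\ge\varepsilon$ whenever $|x|<1-C_1\varepsilon$. This gives the following property.

> **(R)** Suppose $0<|x|<1-C_1\varepsilon$ at some instant. If $xy\le0$, then $x$ moves monotonically to $0$ in finite forward time. If $xy\ge0$, it does so in finite backward time.

**Energy balance on a swing.** A *swing* is a maximal time interval on which $y\ne0$ and which contains a zero of $x$. It may be infinite. By symmetry, suppose that $x$ increases on it from $-A_-$ to $A_+$. At both ends $y\to0$; at an infinite end this holds because $x$ converges and $y$ is Lipschitz. Along the swing,

$$
\frac{dE}{dx}=\varepsilon\,(G-px). \tag{9}
$$

Let $B=\max(A_-,A_+)$ and $N=\sup y$. By Lemma 1, $x^2/5\le U(x)\le x^2/2$ on the swing. Equation (9) gives $N^2\le B^2+C\varepsilon B(B+N)$. Hence $N\le2B$ and $|E-U(A_-)|\le C\varepsilon B^2$, which in turn gives $B\le2A_-$. With $A=\min(A_-,1)$ we obtain

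$$
|E-U(A)|\le C\varepsilon A^2 \tag{10}
$$

on the whole swing, including its ends.

Next consider the identity

$$
4[U(A)-U(A_\pm)]=(A^2-A_\pm^2)(2-A^2-A_\pm^2).
$$

The last factor exceeds $1$ if $A\le1/4$, and it is always at least $|A^2-A_\pm^2|-C\varepsilon$. So (10) gives $|A_\pm-A|\le C\sqrt\varepsilon A$.

It also gives $|y-y_A(x)|\le C\sqrt\varepsilon A$ wherever both are defined, where $y_A=\sqrt{2U(A)-2U(x)}$. Since $G_0$ is Lipschitz and vanishes at $0$, (5) and (7) yield

$$
\int_{-A_-}^{A_+}G\,dx=\int_{-A}^AG_0(x,y_A)\,dx+O(\sqrt\varepsilon A^2)=-A^2d(A)+O(\sqrt\varepsilon A^2).
$$

Moreover $|\int px\,dx|\le a(A_-^2+A_+^2)/2$. Integrating (9), we find

$$
\big|U(A_+)-U(A_-)+\varepsilon A^2d(A)\big|\le\varepsilon A^2(a+C_2\sqrt\varepsilon). \tag{11}
$$

This holds uniformly, for arbitrarily small swings and for swings arbitrarily close to the separatrix. Set $C_*=C_2+1$.

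**Classification of complete motions.** Let $d>0$. By (11),

$$
U(A_+)\le U(A_-)-\varepsilon^{3/2}A^2\le(1-\varepsilon^{3/2})\,U(A_-). \tag{12}
$$

This forces $A_+<1-C_1\varepsilon$. Otherwise $A\ge1/3$ and $U(A_+)\ge1/4-C\varepsilon^2$, which contradicts the first inequality in (12).

Since $\dot\vartheta\ge\varepsilon$ for $0\le x\le A_+$, the swing ends in finite time. By (R), another swing starts at once. So one zero of $x$ is followed by an infinite chain of adjacent swings, whose amplitudes decrease geometrically by (12). These swings cannot accumulate at a finite time, because $u\ne0$. Therefore $u\to0$ as $t\to+\infty$.

If $n$ swings precede a given one, its initial amplitude satisfies $0<U(A_-)\le(1-\varepsilon^{3/2})^n/4$. Only finitely many swings can therefore precede it, and $x$ has one sign, say positive, on some half-line $(-\infty,t_0]$.

The motion cannot remain in $0<x<1-C_1\varepsilon$ on this half-line, since $\dot\vartheta\ge\varepsilon$ there. So $x(t_1)\ge1-C_1\varepsilon$ for some $t_1\le t_0$. The same inequality holds for all $t\le t_1$, because otherwise (R) would give a zero before $t_1$. By Lemma 3, $u$ is asymptotic to $u_+$ as $t\to-\infty$.

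If $x$ has no zero at all, (R) gives $|x|\ge1-C_1\varepsilon$ everywhere, and so $u=u_\pm$.

When $d<0$, (11) gives $U(A_-)\le U(A_+)-\varepsilon^{3/2}A^2\le(1-\varepsilon^{3/2})U(A_+)$. The same argument then applies with time reversed.

**Solutions bounded in the future.** Let $d>0$, and let $u$ be a solution of (2) that is bounded for large $t$.

Suppose that $\liminf|u|=0$ but $u\not\to0$. Then there are $\rho\in(0,1/2)$ and times $t_n<s_n$, tending to infinity, with

$$
u(t_n)\to0,\qquad |u|\le\rho\ \text{ on }[t_n,s_n],\qquad |u(s_n)|=\rho .
$$

A limit of $u(\cdot+s_n)$ is a nonzero complete motion that either passes through $0$ or satisfies $|u|\le\rho$ for all $t\le0$. Both cases have been excluded.

If instead $\liminf|u|>0$, no limit of translates tends to $0$, so each limit is a saddle motion $u_\pm$ of its own excitation. Hence $|x|\ge1-C_1\varepsilon$ for large $t$, and Lemma 3 applies. We have proved the first half of the criterion.

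> **Theorem 1.** *Let $a_c>0$. There are $C_*,\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$ and every measurable $p$ with $|p|\le a_c-C_*\sqrt\varepsilon$.*
>
> *If $d>0$, each complete motion other than $0,u_+,u_-$ is asymptotic to $u_+$ or $u_-$ as $t\to-\infty$ and tends to $0$ as $t\to+\infty$. Every solution bounded in the future is asymptotic to $0$, $u_+$ or $u_-$.*
>
> *If $d<0$, the classification of complete motions holds with time reversed.*
>
> *In both cases, a periodic $p$ admits exactly three periodic motions and no horseshoe.*

### 3.2 On the appearance of horseshoes above the threshold

Fix $A\in(0,1)$ and numbers $a>b>|d(A)|$. We construct an excitation that locks the beam to the oscillation $x_A$ and makes its phase chaotic.

**Equation of the phase.** Use coordinates $u=(X(h,\theta),Y(h,\theta))$ in the well. Here $h$ is the energy and $\theta$ is the angle that advances at the unperturbed frequency $\omega(h)$, with $\theta=0$ on $x=0$, $y>0$. Put

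$$
h_0=U(A),\qquad \omega_0=\omega(h_0),\qquad \omega_1=\omega'(h_0)<0 .
$$

Take the excitation

$$
p(t)=P(\omega_0t)\,[1+\delta\cos(\nu\sqrt\varepsilon\,t)], \tag{13}
$$

where $P$ is a $\pi$-periodic trigonometric polynomial. In the variables $s=\sqrt\varepsilon\,t$, $h=h_0+\sqrt\varepsilon J$ and $\theta=\omega_0t+\varphi$, system (8) becomes

$$
\frac{d\varphi}{ds}=\omega_1J+O(\sqrt\varepsilon),\qquad
\frac{dJ}{ds}=\Psi\Big(\frac{\omega_0s}{\sqrt\varepsilon},\varphi,s\Big)+O(\sqrt\varepsilon),
$$

$$
\Psi(\psi,\varphi,s)=Y\,\big[G_0(X,Y)-P(\psi)(1+\delta\cos\nu s)X\big],
$$

with $X,Y$ evaluated at $(h_0,\psi+\varphi)$. By (7), the remainders are $O(\sqrt\varepsilon)$ together with their first derivatives in $(\varphi,J)$, uniformly for bounded $J$. In this subsection the constants may also depend on $A,P,\delta,\nu$.

Let $\bar\Psi$ be the mean of $\Psi$ over $\psi$. Let $Z$ be the zero-mean periodic solution of $\omega_0\partial_\psi Z=\Psi-\bar\Psi$. Replacing $J$ by $J-\sqrt\varepsilon Z$ changes $\Psi$ into $\bar\Psi$ and leaves remainders of the same kind.

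By Gronwall's inequality, on bounded intervals of $s$ the flow converges in $C^1$ on compact sets to that of the averaged system. Using (5) and $Y=\omega_0\partial_\theta X$, this system is

$$
\frac{d^2\varphi}{ds^2}=\frac{\omega_0\omega_1}{\pi}\big[(1+\delta\cos\nu s)\,Q_P(\varphi)-A^2d(A)\big], \tag{14}
$$

$$
Q_P(\varphi)=-\frac12\int_0^\pi P(\psi)\,\partial_\theta(X^2)(h_0,\psi+\varphi)\,d\psi .
$$

**A horseshoe for (14).** Equation (14) is smooth for any integrable $P$. Take first the square wave $P_*=-b\operatorname{sgn}(\sin2\psi)$, for which

$$
Q_*(\varphi)=b\,[X^2(h_0,\varphi+\pi/2)-X^2(h_0,\varphi)].
$$

This function is even and $\pi$-periodic, with zero mean. On $(0,\pi/2)$ it has negative derivative and falls from $bA^2$ to $-bA^2$.

Since $b>|d(A)|$, the force in (14) at $\delta=0$ has exactly two zeros per period, both simple. Its potential thus has one nondegenerate maximum and one minimum per period. There are two cases.

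- If $d(A)\ne0$, consecutive maxima have different heights, and each saddle has a homoclinic loop.
- If $d(A)=0$, consecutive saddles are joined by two heteroclinic orbits, each the time reverse of the other.

Let $\varphi_*(s)$ be such a connection. Up to a nonzero factor, its Melnikov function with respect to $\delta$ is

$$
\int_{\mathbb R}m(s)\cos\nu(s+s_0)\,ds,\qquad m=Q_*(\varphi_*)\frac{d\varphi_*}{ds}.
$$

The function $m$ is real, integrable and not identically zero. Hence its Fourier transform is nonzero at some $\nu>0$, which we fix. The Melnikov function is then a nonzero sinusoid in $s_0$, so it has simple zeros. The same holds for the reversed connection, which replaces $m(s)$ by $-m(-s)$.

We now use three standard theorems.

- A simple zero of the Melnikov function gives a transverse intersection of the corresponding invariant manifolds for small $\delta\ne0$ [14, §4.5]. A transverse heteroclinic cycle gives a transverse homoclinic point, by the inclination lemma.
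- If a hyperbolic fixed point has a transverse homoclinic point, each of its neighbourhoods contains a hyperbolic horseshoe of some iterate [15, Theorem 6.5.5].
- A hyperbolic set persists, up to conjugacy, under $C^1$-small perturbations of the map near it [15, Theorem 18.2.1].

Fix a small $\delta>0$ with $b(1+\delta)<a$. The time-$2\pi/\nu$ map of (14) then has a hyperbolic horseshoe, lying in a strip of width less than $2\pi$ in $\varphi$.

The Fejér means of $P_*$ are bounded by $b$ and converge to $P_*$ in $L^1$. The corresponding functions $Q_P$ converge to $Q_*$ in $C^1$. Fix such a mean $P$ for which the horseshoe persists.

**Return to the beam.** In (13), replace $\nu$ by

$$
\nu_\varepsilon=\frac{\omega_0}{n\sqrt\varepsilon},\qquad n=\Big\lceil\frac{\omega_0}{\nu\sqrt\varepsilon}\Big\rceil ,
$$

so that $\nu_\varepsilon\to\nu$. Then $p$ is a trigonometric polynomial of period $2\pi n/\omega_0$, with $|p|<a$. At multiples of this period, $\theta\equiv\varphi\pmod{2\pi}$.

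In the coordinates $(\varphi,J)$, each fixed iterate of the period map of (8) therefore converges in $C^1$ on compact sets to the corresponding iterate for (14). So the horseshoe persists for small $\varepsilon$. Its orbits have bounded $J$, and Lemma 2 transfers it to (2). This proves the second half of the criterion.

> **Theorem 2.** *Let $0<A<1$ and $a>|d(A)|$. For every sufficiently small $\varepsilon$ there is a periodic trigonometric polynomial $p$ with $|p|<a$ for which (2) has a horseshoe. Its motions have energy $U(A)+O(\sqrt\varepsilon)$.*

Let $a_*(\varepsilon)$ be the infimum of $\|p\|_\infty$ over all periodic excitations that produce a horseshoe. Since $d$ is continuous, Theorems 1 and 2 give

$$
\boxed{\ \lim_{\varepsilon\to0}a_*(\varepsilon)=a_c=\min_{0\le A\le1}|d(A)|\ } \tag{15}
$$

which is (1) in the original variables.

The threshold also governs the transient records of [1], which are Fourier sums multiplied by an envelope $e^{-\alpha_1t}-e^{-\alpha_2t}$. This envelope lies in $[0,1]$ and tends to $1$ in $L^1_{\rm loc}$ as $\alpha_1\to0$ and $\alpha_2\to\infty$. By continuous dependence, above the threshold and for each $n$, a single record of this form realizes all $2^n$ horseshoe itineraries of length $n$.

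Such chaos has finite duration. If $d>0$, Theorem 1 applied to the tail of a decaying record shows that every solution bounded in the future converges, whatever the peak of the record.

### 3.3 On the choice of the gains and delays

Let $c>0$. The gains that keep the rest state stable and exclude horseshoes at level $a$ are given, to leading order, by

$$
cR_A(0)+g_1S_A(\tau_1)-g_2R_A(\tau_2)>a\qquad\text{for all }A\in[0,1]. \tag{16}
$$

This is a convex region, with one half-plane for each amplitude.

**Comparison with the Melnikov criterion.** The heteroclinic Melnikov function of (2) is

$$
M(t_0)=-d(1)-\int_{\mathbb R}p(t+t_0)\,x_1\dot x_1\,dt .
$$

Its constant term corresponds to the three autonomous integrals computed in [1]. Since $\int|x_1\dot x_1|\,dt=1$, it has no zero for any $|p|\le a$ when $d(1)>a$. This is the half-plane $A=1$ in (16).

Without delay, $d(A)=(c-g_2)R_A(0)$. Then $a_c=|d(1)|$, and the separatrix gives the correct threshold. With delay it can fail completely, as two examples show.

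*Displacement feedback.* Let $g_2=0$, $g_1\ge c$ and $\tau_1>3\pi/2$. Choose $A$ with $T_A=4\tau_1/3$. Then $\eta=-1$ in (4), so $S_A(\tau_1)\le-\pi/2$. Hence $d(A)\le\frac\pi2(c-g_1)\le0<d(1)$.

*Velocity feedback.* Let $g_1=0$, $g_2\le-c$ and $\tau_2>\pi$. Choose $A$ with $T_A=2\tau_2$. Then $R_A(\tau_2)=-R_A(0)$, so $d(A)=(c+g_2)R_A(0)\le0<d(1)$.

In both cases $a_c=0$, although $d(1)$ grows without bound with the gain. For $\tau_1=5\pi/2$, respectively $\tau_2=2\pi$, the small-amplitude damping $d(0)$ also grows without bound. A design can thus pass both the linear test and the Melnikov test with any margin, and still have horseshoes at any level $a>0$ once $\varepsilon$ is small.

**The largest useful delay.** Take a common delay $\tau_1=\tau_2=\tau$. The right side of (4) is an odd function of $\eta$ with positive derivative. So the components of $(R_A,S_A)$ have the same signs as those of $(\operatorname{cn}\lambda\tau,\operatorname{sn}\lambda\tau)$, and this vector never vanishes.

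Let $\Theta_A(\tau)$ be its continuous polar angle, with $\Theta_A(0)=0$. Then $\Theta_0(\tau)=\tau$ and $0\le\Theta_1<\pi/2$. Also $\Theta_A\ge\pi/2$ for $\tau\ge T_A/4$.

**Lemma 4.** *For all $A\in[0,1]$ and $\tau\ge0$, $\Theta_1(\tau)\le\Theta_A(\tau)\le\tau$. The function $\tau-\Theta_1(\tau)$ is strictly increasing.*

*Proof.* By continuity we may take $A>0$. Primes denote $d/d\tau$. From (3) and $\ddot x_A+x_A=x_A^3$,

$$
S_A''+S_A=\frac1{2A^2}\int_{-T_A/4}^{T_A/4}[x_A^3(t+\tau)-x_A^3(t-\tau)]\,\dot x_A(t)\,dt .
$$

By the addition formula, the bracket has the sign of $\eta$, as does $S_A$. Hence

$$
\Theta_A'=1-\frac{S_A(S_A''+S_A)}{R_A^2+S_A^2}\le1,
$$

with strict inequality when $\eta\ne0$. This gives the upper bound and the monotonicity.

For the lower bound it suffices to prove $R_A/S_A\le R_1/S_1$ for $A<1$ and $0<\tau<T_A/4$. Put

$$
w=\frac{\eta}{\sqrt{2-A^2}},\qquad w_1=x_1(\tau),\qquad q_A(\zeta)=\sqrt{(1-\zeta^2)^2-(1-A^2)^2}.
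$$

On this interval $x_A\le x_1$, because $\dot x_A=q_A(x_A)/\sqrt2$ and $q_A\le q_1$. Both $w$ and $w_1$ vanish at $0$ with slope $1/\sqrt2$, and

$$
(w'w_1-ww_1')'=(x_A^2-x_1^2)\,ww_1\le0 .
$$

Therefore $0<w'/w\le w_1'/w_1$ and $w\le w_1$.

Substituting $\zeta=Az$ in (4) shows that $S_A$ is a constant multiple of $w\int_0^Aq_A(\zeta)(1-w^2\zeta^2)^{-1}d\zeta$. Thus

$$
\frac{R_A}{S_A}=\frac{w'}{w}\int\frac{1+w^2\zeta^2}{1-w^2\zeta^2}\,d\mu_A(\zeta),
$$

where $\mu_A$ is the probability measure on $[0,A]$ with density proportional to $q_A/(1-w^2\zeta^2)$.

The integrand is at most the increasing function $(1+w_1^2\zeta^2)/(1-w_1^2\zeta^2)$. The density $d\mu_A/d\mu_1$ vanishes for $\zeta>A$, and on $[0,A]$ it is proportional to

$$
\sqrt{1-\frac{(1-A^2)^2}{(1-\zeta^2)^2}}\;\cdot\;\frac{1-w_1^2\zeta^2}{1-w^2\zeta^2}.
$$

It is therefore nonincreasing. Chebyshev's integral inequality now gives $R_A/S_A\le R_1/S_1$. ∎

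As $A$ runs over $[0,1]$, the angle $\Theta_A(\tau)$ thus fills exactly the interval $[\Theta_1(\tau),\tau]$. Its length equals $\pi$ at a unique delay $\tau_*$, the root in $(\pi,3\pi/2)$ of

$$
\tan\tau=\frac{\sinh\sigma\,(\sinh2\sigma-2\sigma)}{2\sqrt2\,(\sigma\cosh\sigma-\sinh\sigma)},\qquad \sigma=\frac{\tau}{\sqrt2}. \tag{17}
$$

Its value is $\tau_*\approx4.69$.

For $\tau<\tau_*$, let $\Theta_m$ be the midpoint of the interval and take $(g_1,g_2)=g\,(\sin\Theta_m,-\cos\Theta_m)$. Then

$$
g_1S_A-g_2R_A=g\,\sqrt{R_A^2+S_A^2}\,\cos(\Theta_A-\Theta_m),
$$

which is bounded below by a positive multiple of $g>0$, uniformly in $A$.

For $\tau\ge\tau_*$, the interval has length at least $\pi$. Whatever the gains, $g_1S_A-g_2R_A$ then vanishes for some $A$. At this amplitude $d(A)=cR_A(0)\le\pi c/2$.

With a single gain, the same alternative depends on whether $\cos\Theta$, or $\sin\Theta$, vanishes on the interval. We obtain the following design rule.

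> **Theorem 3.** *Let $c>0$ and $\tau_1=\tau_2=\tau$. The gains can make $\min_Ad(A)$ arbitrarily large if and only if*
>
> - $\tau<\pi/2$, *for velocity feedback alone;*
> - $0<\tau<\pi$, *for displacement feedback alone;*
> - $\tau<\tau_*$, *for the two together.*
>
> *Outside these ranges $a_c\le\pi c/2$ for all gains of the given type. This is $3\pi/(4\sqrt2)\approx1.67$ times the threshold of the uncontrolled beam.*

## 4. Conclusion

For the one-mode tendon-controlled beam with weak damping and gains, the onset of horseshoe chaos is fixed by the smallest effective damping over all vibration amplitudes. Formula (15) is sharp in both directions and holds for arbitrary fixed delays. The separatrix criterion is exact without delay, but with delay it can miss horseshoes inside the well. These horseshoes need not be attracting, nor make the boundary of the escape region fractal.

Combined displacement and velocity feedback gives an unlimited gain in the threshold exactly when the delay is below $\tau_*$. Longer delays give no such gain, even where the linearized beam is strongly stabilized. Strong feedback and the higher modes of the beam are not covered by this analysis.

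## References

1. B. R. Nana Nbendjo, U. Dorka, Effect of tendon structural control on the appearance of horseshoes chaos on a cantilever beam due to seismic action, arXiv:1707.00876 (2017).
2. P. Holmes, J. Marsden, *Arch. Rational Mech. Anal.* 76 (1981) 135–165.
3. Z. Sun, W. Xu, X. Yang, T. Fang, *Chaos Solitons Fractals* 27 (2006) 705–714.
4. H.-L. Shang, *Chin. Phys. Lett.* 28 (2011) 010502.
5. H.-L. Shang, *Acta Phys. Sin.* 61 (2012) 180506.
6. Y. R. Sivathanu, C. Hagwood, E. Simiu, *Phys. Rev. E* 52 (1995) 4669–4675.
7. F. Colonius, E. Kreuzer, A. Marquardt, W. Sichermann, *Int. J. Bifurcation Chaos* 18 (2008) 1503–1514.
8. M. Davidow, B. Shayak, R. H. Rand, Analysis of a remarkable singularity in a nonlinear DDE, arXiv:1701.00201 (2017).
9. K. Yagasaki, M. Sakata, K. Kimura, *J. Appl. Mech.* 57 (1990) 209–217.
10. P. Belardinelli, Quasiperiodicity breakdown and homoclinic bifurcations in the forced librations of a parametric oscillator, arXiv:2611.32278 (2026).
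11. A. Shachar, G. Margiani, A. Eichler, O. Shoshani, From local to global chaos in a parametric micromechanical resonator, arXiv:2611.41338 (2026).
12. R. D. Driver, *SIAM Rev.* 10 (1968) 329–341.
13. C. Chicone, *J. Differential Equations* 190 (2003) 364–406.
14. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983.
15. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
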